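# A short proof of the generation theorem for numerable open covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pavlov's theorem that the numerable open covers of topological spaces, or of locales, are generated under composition and coarsening by disjoint covers and numerable covers with two elements. We lay the functions of a partition of unity end to end along the unit interval and record which of them lies over a given number. This replaces the passage to a locally finite partition, the refinement indexed by finite subsets, and the reductions through countable and increasing covers. The Brown–Gersten property for numerable covers follows.

**Contents**

1. Introduction
2. Recollections on Grothendieck topologies
3. Numerable covers
4. Main theorem for topological spaces
5. Main theorem for locales
6. Application: homotopy descent
7. References

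## 1. Introduction

This note reproves the main theorem of Pavlov [2022], which describes generators for the class of numerable open covers (Theorem 1.2). In §1.1 we state the theorem and compare our argument, given in §4 and §5, with earlier ones. In §1.3 we state the consequence for simplicial presheaves, which is deduced in §6.

### 1.1. Generation of numerable open covers

Covers are indexed families. A cover is *disjoint* if its elements are pairwise disjoint; this includes covers with one element and the empty cover of the empty space. A cover is *numerable* if it has a compatible partition of unity (Definition 3.1). No separation axioms are imposed.

**Theorem 1.2.** (Pavlov [2022, Theorems 1.2, 4.8, and 4.9].) Consider the following conditions on a class $C$ of open covers of topological spaces.

- Every numerable cover with two elements is in $C$.
- Every disjoint cover is in $C$.
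- (Coarsening.) A cover that has a refinement in $C$ is in $C$.
- (Composition.) The class $C$ is invariant under isomorphisms. If $\{U_i\}_{i\in I}$ is in $C$ and each $U_i$ is given a cover $\{V_{i,j}\}_{j\in J_i}$ in $C$, then $\{V_{i,j}\}_{i\in I,\,j\in J_i}$ is in $C$.

The numerable covers satisfy these conditions, and every class that satisfies them contains all numerable covers. In particular, the covers in the first two conditions generate the Grothendieck topology of numerable covers. The same statements hold for locales.

*Proof.* See Theorem 4.3 for spaces and Theorem 5.5 for locales. ∎

The proof in [2022] first makes the partition of unity locally finite, by an argument of Mather (see Dold [1972.a, Proposition A.2.8]). It then refines the cover by countably many disjoint families, using Milnor's construction with finite subsets of the index set (see Milnor–Stasheff [1974, Lemma 5.9]). Warner [2020, §1, Proposition 12] gives a combined form of these two steps. Six further lemmas [2022, Lemmas 4.2–4.7] pass through zigzag, increasing, finite, countable, and arbitrary covers.

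We work with the given partition of unity $\{f_i\}_{i\in I}$ throughout. Once $I$ is ordered, the numbers $f_i(x)$ are the lengths of consecutive subintervals of $(0,1)$. For fixed $t$, the sets
$$D_{t,i}=\{x\mid \text{the } i\text{th interval contains } t\}$$
are disjoint. Wherever $\mu=\sum_i f_i^2$ exceeds $1/n$, some interval is longer than $1/n$, so finitely many values of $t$ suffice there. Finally, the two open sets on which $\sin(1/\mu)$ and $\cos(1/\mu)$ do not vanish split into disjoint pieces, on each of which $\mu$ is bounded away from zero.

Several ingredients are classical. We phrase the argument as a local-to-global principle (Proposition 4.1) modeled on the one that Michael [1954] proved for paracompact spaces. The last step is the familiar decomposition into alternating bands; see Greub–Halperin–Vanstone [1972.b, Proposition I.II], Bredon [1993, Lemma V.9.5], and the zigzag covers of [2022]. Cutting the unit interval at the partial sums of an ordered partition of unity is a device from the proof of the uniformization theorem of Hurewicz [1955] (see Spanier [1966, §2.7]), where it serves to concatenate lifts of paths. Our contribution is to use these intervals to produce the disjoint families, and to bound the number of families needed by the single function $\mu$. We are not aware of an earlier appearance of this argument.

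### 1.3. The Brown–Gersten property

A simplicial presheaf $F$ satisfies *homotopy descent* for an open cover $U$ of $X$ if the map from $F(X)$ to the homotopy limit of $F$ over the Čech nerve of $U$ is a weak equivalence.

**Theorem 1.4.** (Pavlov [2022, Theorem 1.6].) For a simplicial presheaf on topological spaces or locales, homotopy descent for all numerable covers is equivalent to homotopy descent for disjoint covers and numerable covers with two elements.

*Proof.* See §6. ∎

The variant for cartesian spaces [2022, Theorem 1.3] is a separate result with an independent proof, and we do not treat it.

## 2. Recollections on Grothendieck topologies

This section records two formal facts. They serve only to translate the statement about classes of covers into the languages of sites and descent.

A family of morphisms with a common codomain is a *covering family* for a Grothendieck topology if it generates a covering sieve. The topology *generated* by a collection of families is the smallest one for which they are all covering families.

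**Lemma 2.1.** (Johnstone [2002, Lemmas C.2.1.6(i) and C.2.1.7(i)].) The covering families of a Grothendieck topology are closed under coarsening and composition.

**Proposition 2.2.** (Hoyois [2014.a, Corollary C.2].) Suppose $\tau$ is a collection of sieves on a small category that is stable under pullback. A simplicial presheaf that satisfies homotopy descent for the sieves in $\tau$ satisfies it for all covering sieves of the Grothendieck topology generated by $\tau$.

The homotopy colimit of the Čech nerve of a cover is the sieve that the cover generates. Descent for a cover and descent for its sieve are therefore the same condition.

## 3. Numerable covers

In this section we fix terminology and prove the easy half of Theorem 1.2 for spaces. A *function* is always continuous and real-valued. We write $\{g>h\}$, $\{g<t<h\}$, and so on for the open sets defined by the indicated conditions. A *cozero set* is a set of the form $\{g>0\}$ for a function $g\ge0$.

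**Definition 3.1.** A *partition of unity* is a family of functions $f_i\ge0$ with $\sum_{i\in I}f_i=1$. It need not be locally finite or point-finite. It is *compatible* with an open cover $\{U_i\}_{i\in I}$ if $\{f_i>0\}\subset U_i$ for all $i$. An open cover is *numerable* if it has a compatible partition of unity.

In [2022] the sum may be any strictly positive function. Dividing by the sum shows that this gives the same class of covers.

The only analytic fact we need is the following standard comparison test.

**Lemma 3.2.** (Cf. Dydak [2003, Corollary 2.6].) If $\{f_i\}_{i\in I}$ is a partition of unity and $h_i$ are functions with $0\le h_i\le f_i$, then $h=\sum_i h_i$ is a function. In particular, the sum of any subfamily of $\{f_i\}$ is a function.

*Proof.* Both $h$ and $1-h=\sum_i(f_i-h_i)$ are suprema of their finite partial sums, hence lower semicontinuous. Thus $h$ is continuous. ∎

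**Proposition 3.3.** The numerable covers satisfy the four conditions of Theorem 1.2.

*Proof.* The first condition and invariance under isomorphisms are clear. For a disjoint cover, take the characteristic functions of its elements.

Suppose the partition of unity $\{f_i\}$ is compatible with $\{U_i\}$. If $U_i\subset V_{\alpha(i)}$ for all $i$, then the functions $\sum_{i:\alpha(i)=j}f_i$ form a partition of unity compatible with $\{V_j\}$.

For composition, choose partitions of unity $\{g_{i,j}\}_j$ on $U_i$ compatible with $\{V_{i,j}\}_j$. Let $h_{i,j}$ be the extension of $f_ig_{i,j}$ by zero. It is continuous at points outside $U_i$ because $0\le h_{i,j}\le f_i$ and $f_i$ vanishes there. We have $\{h_{i,j}>0\}\subset V_{i,j}$ and $\sum_jh_{i,j}=f_i$, so $\sum_{i,j}h_{i,j}=1$. ∎

## 4. Main theorem for topological spaces

All the work is in Proposition 4.1. Theorem 4.3 follows from it by choosing what "good" means.

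**Proposition 4.1.** Suppose certain open subsets of a space $X$ are designated as *good*, subject to the following rules.

- (a) An open subset of a good set is good.
- (b) The union of a disjoint family of good sets is good.
- (c) The union of two good cozero sets is good.

If $X$ has a numerable cover $\{U_i\}_{i\in I}$ by good sets, then $X$ is good.

*Proof.* A union of two cozero sets is a cozero set, so finite unions of good cozero sets are good. Choose a compatible partition of unity $\{f_i\}$ and a linear order on $I$. By Lemma 3.2 we have functions
$$a_i=\sum_{j<i}f_j,\qquad b_i=a_i+f_i,\qquad \mu=\sum_i f_i^2>0.$$
They satisfy $0\le a_i\le b_i\le1$, and $b_i\le a_j$ whenever $i<j$.

*Step 1.* For $t\in\mathbf R$ put
$$D_{t,i}=\{a_i<t<b_i\},\qquad D_t=\bigcup_iD_{t,i}.$$
For fixed $t$ the sets $D_{t,i}$ are disjoint, because $b_i\le a_j$ for $i<j$. Since $D_{t,i}\subset\{f_i>0\}\subset U_i$, the set $D_t$ is good by (a) and (b). It is the cozero set of
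$$\sum_i\max\bigl(0,\min(t-a_i,\;b_i-t)\bigr),$$
which is a function by Lemma 3.2, the $i$th term being at most $f_i$.

*Step 2.* For every integer $n\ge2$ we have
$$\{\mu>1/n\}\ \subset\ \bigcup_i\{f_i>1/n\}\ \subset\ D_{1/n}\cup D_{2/n}\cup\dots\cup D_{(n-1)/n}.$$
The first inclusion holds because $\sum_if_i=1$. The second holds because an interval $(a_i,b_i)\subset(0,1)$ of length greater than $1/n$ contains some $k/n$ with $0<k<n$. The right side is a finite union of good cozero sets, so $\{\mu>1/n\}$ is good. Hence every open set on which $\rho=1/\mu$ is bounded is good.

*Step 3.* The space $X$ is the union of the two cozero sets
$$\{\sin^2\pi\rho>0\}=\bigsqcup_{k\in\mathbf Z}\{k<\rho<k+1\},\qquad
\{\cos^2\pi\rho>0\}=\bigsqcup_{k\in\mathbf Z}\{k-\tfrac12<\rho<k+\tfrac12\}.$$
Both are good by Step 2 and (b). By (c), $X$ is good. ∎

**Remark 4.2.** By Step 2, the sets $D_{t,i}$ with $t$ rational cover $X$. This recovers the classical fact that a numerable cover is refined by a countable union of disjoint families of cozero sets.

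**Theorem 4.3.** Theorem 1.2 holds for topological spaces.

*Proof.* In view of Proposition 3.3, we must show that a class $C$ satisfying the four conditions contains any numerable cover $U=\{U_i\}_{i\in I}$ of a space $X$. For an open set $W\subset X$, write $U|W$ for the cover $\{U_i\cap W\}_{i\in I}$ of $W$. Call an open set $G$ *good* if $U|W\in C$ for every open $W\subset G$.

Rule (a) holds by definition. Each $U_i$ is good, since for $W\subset U_i$ the disjoint cover $\{W\}$ refines $U|W$.

For (b) and (c), let $\{G_k\}$ be the given family of good sets and let $W\subset\bigcup_kG_k$ be open. The cover $\{G_k\cap W\}_k$ of $W$ is in $C$. Indeed, in case (b) it is disjoint. In case (c), with $G_k=\{g_k>0\}$ for $k=1,2$, it has the compatible partition of unity $g_k/(g_1+g_2)$. Composing it with the covers $U|(G_k\cap W)\in C$ gives a refinement of $U|W$, so $U|W\in C$.

By Proposition 4.1, $X$ is good, so $U\in C$.

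Finally, suppose the two kinds of generators are covering families for some Grothendieck topology. By Lemma 2.1, the open covers that are covering families satisfy the four conditions, so they include all numerable covers. Since the generators are themselves numerable, they generate the same topology as the numerable covers. ∎

## 5. Main theorem for locales

The same proof works for locales once infinite sums of functions are given a meaning without points. This section supplies the routine verifications. We keep the symbols $\subset$, $\cap$, $\bigcup$, $\emptyset$ for the order, meets, joins, and bottom element of the frame of opens. A *function* on a locale $X$ is a morphism $X\to\mathbf R$.

We use two standard facts; see Johnstone [1982, §II.2 and §IV.1] and Picado–Pultr [2012, Chapter XIV].

- The product of $n$ copies of $\mathbf R$ in the category of locales is the space $\mathbf R^n$.
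- Opens $L_q,R_q$ of $X$, indexed by $q\in\mathbf Q$, have the form $L_q=\{h>q\}$ and $R_q=\{h<q\}$ for a unique function $h$ if and only if they form a *Dedekind cut*:
$$L_p\cap R_q=\emptyset\quad(p\ge q),\qquad L_p\cup R_q=X\quad(p<q),$$
$$L_q=\bigcup_{r>q}L_r,\qquad R_q=\bigcup_{r<q}R_r,\qquad \bigcup_qL_q=\bigcup_qR_q=X.$$

**Remark 5.1.** By the first fact, finitely many functions define a morphism $X\to\mathbf R^n$. Continuous operations on them are defined by composition, and opens such as $\{g>h\}$ are defined as preimages. The inequality $g\le h$ means $\{g>h\}=\emptyset$. Preimages preserve finite intersections and arbitrary unions. Consequently, an inclusion of opens built from finitely many functions can be checked on real numbers, and in doing so one may assume finitely many inequalities already known for these functions.

For a finite set $S$ of indices write $h_S=\sum_{i\in S}h_i$. We define an infinite sum as the pointwise supremum of the $h_S$ in the sense of Ball–Hager–Walters-Wayland [2014.b]. For spaces, and for locally finite families, this is the usual sum.

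**Definition 5.2.** A function $h$ is the *sum* of functions $h_i\ge0$ if for every function $g$ we have
$$\{h>g\}=\bigcup_{S\text{ finite}}\{h_S>g\}.\tag{$*$}$$

It is enough to check $(*)$ for rational constants $g$, because $\{h>g\}=\bigcup_q\{h>q\}\cap\{q>g\}$ and likewise for $h_S$. In particular, sums restrict to opens. They also have the following properties.

1. The sum $h$ is the least upper bound of the $h_S$, and $\{h>0\}=\bigcup_i\{h_i>0\}$. Both statements are immediate from $(*)$.
2. Sums can be divided by a strictly positive function $f$: replace $g$ by $fg$ in $(*)$.
3. Sums can be regrouped into blocks, provided that each block has a sum. For two blocks with sums $h$ and $h'$, applying $(*)$ twice gives $\{h+h'>g\}=\bigcup_{S,S'}\{h_S+h'_{S'}>g\}$. Induction handles finitely many blocks. Hence, for any number of blocks, the right side of $(*)$ is the same for the family of block sums as for the original family.

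Definition 3.1 and the comment after it now apply to locales. The next lemma replaces the two continuity arguments of §3.

**Lemma 5.3.** Suppose $l_\alpha,u_\alpha$ are functions on opens $W_\alpha\subset X$, with $l_\alpha\le u_\beta$ on $W_\alpha\cap W_\beta$ for all $\alpha,\beta$. Suppose also that for each $\varepsilon>0$ the opens $\{u_\alpha-l_\alpha<\varepsilon\}$ cover $X$. Then there is a function $h$ on $X$ with $\{h>q\}=\bigcup_\alpha\{l_\alpha>q\}$ for all $q\in\mathbf Q$.

*Proof.* We check that $L_q=\bigcup_\alpha\{l_\alpha>q\}$ and $R_q=\bigcup_\alpha\{u_\alpha<q\}$ form a Dedekind cut. The first relation follows from $l_\alpha\le u_\beta$. The second follows from
$$\{u_\alpha-l_\alpha<q-p\}\subset\{l_\alpha>p\}\cup\{u_\alpha<q\}.$$
The remaining relations are inherited from the functions $l_\alpha$ and $u_\alpha$, since the $W_\alpha$ cover $X$. ∎

**Lemma 5.4.** Lemma 3.2 and Proposition 3.3 hold for locales.

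*Proof.* For Lemma 3.2, apply Lemma 5.3 to the functions $l_S=h_S$ and $u_S=h_S+1-f_S$ on $X$, indexed by finite sets $S$. We have $l_S\le h_T+f_{S\setminus T}\le u_T$, and the opens $\{f_S>1-\varepsilon\}$ cover $X$ by $(*)$. The resulting function is the sum of the $h_i$.

In Proposition 3.3, characteristic functions are defined by gluing constants, and the sums are regrouped by property 3. It remains to construct $h_{i,j}$ and show that $\sum_jh_{i,j}=f_i$. Apply Lemma 5.3 to the two triples
$$(W,l,u)=(U_i,\ f_ig_{i,j},\ f_ig_{i,j}),\qquad (W,l,u)=(X,\ 0,\ f_i).$$
This is allowed because $U_i\cup\{f_i<\varepsilon\}=X$. We obtain a function $h_{i,j}\ge0$ that extends $f_ig_{i,j}$ and satisfies $\{h_{i,j}>0\}\subset V_{i,j}\cap\{f_i>0\}$.

Now consider $(*)$ for the claim $f_i=\sum_jh_{i,j}$ and a rational constant $q$. If $q<0$, both sides equal $X$. If $q\ge0$, both sides lie in $\{f_i>0\}$. On this open the equation is $(*)$ for $1=\sum_jg_{i,j}$ and the function $q/f_i$, so it holds. ∎

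**Theorem 5.5.** Theorem 1.2 holds for locales.

*Proof.* The sums in the proof of Proposition 4.1 exist by Lemma 5.4. The assertions in that proof that involve infinitely many functions at once are justified as follows.

- The inequalities $0\le a_i$, $b_i\le1$, and $b_i\le a_j$ for $i<j$ follow from property 1, since $b_i=\sum_{j\le i}f_j$ by property 3.
- The equality $\{\mu>0\}=X$ and the description of $D_t$ as a cozero set follow from property 1.
- By $(*)$, the open $\{\mu>1/n\}$ is the union of the opens $\{\sum_{i\in S}f_i^2>1/n\}$ over finite $S$. Each lies in $\bigcup_{i\in S}\{f_i>1/n\}$ by Remark 5.1, because $f_S\le1$.

Every other inclusion or inequality there involves finitely many functions at a time, so Remark 5.1 applies. Thus Proposition 4.1 holds for locales. The proof of Theorem 4.3 mentions no points and applies unchanged, with Lemma 5.4 supplying Proposition 3.3. ∎

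## 6. Application: homotopy descent

*Proof of Theorem 1.4.* One implication holds because disjoint covers are numerable. For the other, suppose $F$ satisfies descent for the two kinds of generators, and let $U$ be a numerable cover of $X$. Restrict $F$ to the poset of opens of $X$.

Let $\tau$ consist of the sieves on this poset generated by disjoint covers and by numerable covers with two elements. Intersecting with a smaller open preserves both kinds of covers, so $\tau$ is stable under pullback. By Proposition 2.2, $F$ satisfies descent for all covering families of the topology generated by $\tau$.

The proof that $U\in C$ in Theorems 4.3 and 5.5 uses only covers of opens of $X$. By Lemma 2.1, it applies when $C$ is the class of covering families of this topology. Hence $U$ is a covering family, and $F$ satisfies descent for $U$. ∎

## 7. References

[1954] Ernest Michael. Local properties of topological spaces. Duke Mathematical Journal 21 (1954), 163–171.

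[1955] Witold Hurewicz. On the concept of fiber space. Proceedings of the National Academy of Sciences 41:11 (1955), 956–961.

[1966] Edwin H. Spanier. Algebraic Topology. McGraw–Hill, 1966.

[1972.a] Albrecht Dold. Lectures on Algebraic Topology. Grundlehren der mathematischen Wissenschaften 200 (1972), Springer.

[1972.b] Werner Greub, Stephen Halperin, Ray Vanstone. Connections, Curvature, and Cohomology. Volume I. Pure and Applied Mathematics 47 (1972), Academic Press.

[1974] John W. Milnor, James D. Stasheff. Characteristic Classes. Annals of Mathematics Studies 76 (1974).

[1982] Peter T. Johnstone. Stone Spaces. Cambridge Studies in Advanced Mathematics 3 (1982).

[1993] Glen E. Bredon. Topology and Geometry. Graduate Texts in Mathematics 139 (1993), Springer.

[2002] Peter T. Johnstone. Sketches of an Elephant. A Topos Theory Compendium. II. Oxford Logic Guides 44 (2002).

[2003] Jerzy Dydak. Partitions of unity. arXiv:math/0210379, version of February 20, 2003.

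[2012] Jorge Picado, Aleš Pultr. Frames and Locales. Frontiers in Mathematics (2012), Birkhäuser.

[2014.a] Marc Hoyois. A quadratic refinement of the Grothendieck–Lefschetz–Verdier trace formula. Algebraic & Geometric Topology 14:6 (2014), 3603–3658. arXiv:1309.6147.

[2014.b] Richard N. Ball, Anthony W. Hager, Joanne Walters-Wayland. Pointfree pointwise suprema in unital archimedean $\ell$-groups. arXiv:1411.3362.

[2020] Garth Warner. Topics in Topology and Homotopy Theory. arXiv:2007.02467.

[2022] Dmitri Pavlov. Numerable open covers and representability of topological stacks. Topology and its Applications 318 (2022), 108203. arXiv:2203.03120.
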